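\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\DoF}{\mathrm{DoF}}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Packing Alignment Chains: Exactly Which Three-User MIMO Interference Channels Attain the Degrees of Freedom Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
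Wang, Gou and Jafar found the degrees of freedom (DoF) of the three-user $M_T\times M_R$ MIMO interference channel for almost all channel matrices, after normalization by spatial extensions. We replace ``almost all'' by a necessary and sufficient condition on the individual constant channel, without spatial extensions. Their outer bound extends to every three-user channel, with arbitrary matrices and antenna numbers. We prove that it is attained if and only if the alignment chains can be loaded so that they fill each receiver without overloading any subspace.

The condition depends on a field. Over $\Q$ it decides whether arbitrary codes attain the bound. Over $\R$ and $\C$ it decides whether linear schemes do, with and without asymmetric complex signaling. It follows that a finite linear scheme is optimal for almost every constant $M_T\times M_R$ channel unless $M_T=M_R=1$, which proves a conjecture of Torrellas et al. The condition extends to $K$ users under a splitting hypothesis. In particular, it identifies all fully connected single-antenna channels with $K/2$ DoF.
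\end{abstract}

\section{Introduction}

DoF results for constant channels usually hold almost surely. This qualifier hides real losses: a fully connected single-antenna channel with rational gains and $K\ge3$ users has fewer than $K/2$ DoF \cite{EO}. It also means that an almost sure theorem does not say what a given channel can do.

Our starting point is the theorem of Wang, Gou and Jafar \cite{WGJ}. Let $M=\min(M_T,M_R)$, $N=\max(M_T,M_R)$ and $\kappa=\lceil M/(N-M)\rceil$, with $\kappa=\infty$ if $M=N$. They proved that the three-user $M_T\times M_R$ channel almost surely has at most
\[
\DoF^\star=\min\Big(\frac{M}{2-1/\kappa},\frac{N}{2+1/\kappa}\Big)
\]
DoF per user, and that this value is achievable in a normalized sense once all antenna numbers are scaled up. We determine exactly when the bound is attained, in the following setting.
\begin{enumerate}
\item {\bf Individual channels:} {\it The matrices are fixed and known, and the antenna numbers are not scaled. For three users, no rank, genericity or Diophantine assumption is made.}
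\item {\bf Three classes of schemes:} {\it We treat arbitrary codes, real-linear schemes and complex-linear schemes, all with any number of symbol extensions.}
\end{enumerate}

\section{Background}

\subsection{DoF of Constant Interference Channels}
Real interference alignment gives $K/2$ DoF for almost all single-antenna channels \cite{MGMK}, and $MN/(M+N)$ DoF per user for almost all $M\times N$ channels \cite{GMK}. Genie chains \cite{WSJ} extend the outer bounds of \cite{WGJ} to many settings with more users. Formulas in terms of information dimension appear in \cite{WSV,SB1}. They involve a supremum over input distributions.

The closest earlier work concerns single antennas. After the explicit sufficient conditions of \cite{EO,SB2}, G\"ul et al.\ \cite{Gul} gave an algebraic condition for $1/2$ DoF per user. They proved it sufficient for all channels and necessary for almost all, and they note that they cannot test whether a fully connected channel is one of the exceptions. We are not aware of a corresponding characterization for MIMO channels.

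\subsection{Linear Interference Alignment over Constant Channels}
Without symbol extensions, generic three-user feasibility is settled in \cite{WGJ,BCT}. With extensions, a complex-linear scheme achieves $M/2$ almost surely when $M=N\ge2$ \cite{CJ}. For $M\ne N$, a scheme was proposed in \cite{WGJ} and tested numerically for $M,N\le10$. It fails on constant channels when $(M,N)=(p,p+1)$ with $p\ge2$. Torrellas et al.\ \cite{TAVM} used asymmetric complex signaling \cite{CJW} for $2\le p\le6$, and conjectured that linear schemes are optimal for every $p$.

\section{System Model and Metrics}

User $k\in\{1,\dots,K\}$ has transmit space $U_k=\C^{M_k}$ and receive space $V_k=\C^{N_k}$. In each channel use,
\[
Y_k=H_{kk}X_k+S_k+\omega_k,\qquad S_k=\sum_{j\ne k}H_{kj}X_j ,
\]
where $\omega_k$ is white Gaussian noise of unit variance and each transmitter has average power at most $\rho$.

Fix positive integers $a_k,b_k$ and give User $k$ the weight $a_k+b_k$. The weights are \emph{uniform} if $a_k=a$ and $b_k=b$ for all $k$, which is the case of the sum DoF. Let $D_\Q$ be the limit superior, as $\rho\to\infty$, of the weighted sum capacity divided by $\log\rho$. As in \cite{WGJ}, DoF per user means the sum DoF divided by $K$.

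For $\F\in\{\R,\C\}$, an \emph{$\F$-linear scheme} of length $T$ consists of $\F$-subspaces $A_k\subseteq U_k^T$ such that $H_{kk}$ is injective on $A_k$ and $H_{kk}A_k\cap\sum_{j\neq k}H_{kj}A_j=0$. It achieves $d_k=\dim_\R A_k/(2T)$. Let $D_\F$ be the supremum of $\sum(a_k+b_k)d_k$ over these schemes. Then $D_\C\le D_\R\le D_\Q$.

{\it Notation:} Subspaces and dimensions are complex unless a field is named, and $\F\in\{\Q,\R,\C\}$. For three users, indices are taken modulo 3.

\section{Main Results}

A \emph{network} $\cB$ consists of finite-dimensional spaces $U_k(\cB),V_k(\cB)$ and linear maps $H_{kj}:U_j(\cB)\to V_k(\cB)$ for $j\ne k$. A subnetwork is a choice of subspaces preserved by these maps. Quotients and direct sums are formed node by node. Put
\[
E_k(\cB)=U_k(\cB)\oplus V_k(\cB),\qquad \theta(\cB)=\sum_k a_k\dim U_k(\cB)-\sum_kb_k\dim V_k(\cB).
\]
A nonzero network is \emph{stable} if $\theta$ is zero on it and negative on its nonzero proper subnetworks. A direct sum of stable networks is called \emph{split}.

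The cross links of the channel form a network $\cH$. Let $\theta^\star$ be the maximum of $\theta$ over its subnetworks. Since $\theta$ is modular, there is a smallest maximizer $\cH^-$ and a largest maximizer $\cH^+$.

\begin{definition}
The outer bound value is $D^\star=\theta^\star+\sum_kb_kN_k$. The \emph{core} is $\cC=\cH^+/\cH^-$.
\end{definition}

Thus $\theta$ is zero on the core and nonpositive on its subnetworks. The direct links enter through the map $G_k(u,v)=H_{kk}u+v$, which induces
\[
\bar G_k:E_k(\cC)\to\bar V_k,\qquad \bar V_k=V_k/G_kE_k(\cH^-).
\]

A \emph{template} is a network $\cB$ with $\theta(\cB)=0$. An \emph{$\F$-placement} $\phi:\cB\to\cC$ is a family of $\F$-linear maps, one at each node, that commute with the cross links. Placements form a complex vector space. For a subspace $Z\subseteq E_k(\cC)$, the vectors \emph{trapped} in $Z$ form the complex subspace
\[
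\cB[Z]=\{z\in E_k(\cB):\ \phi(z)\in Z\text{ for every $\F$-placement }\phi\}.
\]

\begin{definition}
An \emph{$\F$-packing} is a finite list of templates with loads $\beta_\cB\ge0$ such that, for every $k$, the map $G_k$ is injective on $E_k(\cH^-)$ and
\begin{equation}\label{pack}
\sum_\cB\beta_\cB\dim\cB[\bar G_k^{-1}L]\le\dim L\quad\text{for all subspaces }L\subseteq\bar V_k,\text{ with equality for }L=\bar V_k .
\end{equation}
\end{definition}

\begin{lemma}[Outer Bound]\label{out}
Every channel satisfies $D_\F\le D^\star$. Suppose that $K=3$ with uniform weights, or that the core is split. If $D_\F=D^\star$, then an $\F$-packing exists.
\end{lemma}

The proof occupies Sections \ref{prelim} and \ref{converse} and the Appendix.

{\it Remark:} The inequality is a version of a known entropy inequality \cite{AJN}. The contribution is the description of equality.

\begin{lemma}[Inner Bound]\label{in}
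If a channel has an $\F$-packing, then $D_\F=D^\star$. For $\F=\Q$ the limit superior is then a limit. For $\F=\R,\C$ the supremum is attained at a finite length.
\end{lemma}

The proof is in Section \ref{achieve}. Together, the two lemmas prove our main result.

\begin{theorem}[Attainment of the Bound]\label{main}
For every three-user channel and all uniform weights, $D_\F=D^\star$ if and only if an $\F$-packing exists. The same holds for every $K$ and all weights if the core is split.
\end{theorem}

{\it Remark:} No search over templates is needed. For a split core, the proof uses its stable summands. For the remaining three-user channels it uses a finite list given in the Appendix.

We next specialize to the channel of \cite{WGJ}. Section \ref{regular} defines \emph{regular} cross links, which form a nonempty Zariski open set, and specifies the weights.

\begin{theorem}[The $M_T\times M_R$ Channel]\label{sym}
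Consider the constant three-user $M_T\times M_R$ channel.
\begin{enumerate}
\item For regular cross links and arbitrary direct links, the DoF per user are at most $\DoF^\star$, with equality if and only if a $\Q$-packing exists.
\item For almost all channels, a real-linear scheme of finite length achieves $\DoF^\star$ per user unless $M=N=1$. A complex-linear scheme of finite length does so unless $M=N=1$ or $N=M+1\ge3$. In the excluded cases, the respective schemes are bounded away from $\DoF^\star$.
\end{enumerate}
\end{theorem}

Part 1 is proved in Section \ref{regular} and Part 2 in Section \ref{generic}.

\section{Understanding the Result}

An optimal scheme fills $\cH^-$, avoids everything outside $\cH^+$, and uses part of the core. It is free to choose where in the core to place its templates. Condition \eqref{pack} says that the signal which lands in $L$ under every such choice must fit in $L$.

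One observation simplifies computations. Suppose that $\cB=\cB_0\otimes_\K\C$, where $\cB_0$ is a network over a field $\F\subseteq\K\subseteq\C$. A placement of $\cB$ is an arbitrary family of placements of $\cB_0$, indexed by a basis of $\C$ over $\K$. Hence
\begin{equation}\label{base}
\dim\cB[Z]=\dim_\K\cB_0[Z].
\end{equation}

\subsection{Subspace Alignment Chains}\label{chains}
For three users the cross links form the hexagon Tx\,1, Rx\,2, Tx\,3, Rx\,1, Tx\,2, Rx\,3. A \emph{chain} is obtained by walking around it in one direction, creating a basis vector at each node visited, and joining consecutive vectors by unit gains. We use the classification of representations of this quiver \cite{DF,Naz}: \emph{every three-user network is a direct sum of chains and of a network whose six links are invertible.}

Let $H_\pm$ be the direct sum of the links from Transmitter $j$ to Receiver $j\pm1$. Let $\cB_{\ell,c}$, $c=1,2,3$, be the three chains with $\ell$ transmit and $\ell+1$ receive vectors. These are the alignment chains of length $\ell$ in \cite{WGJ}. We may identify their total transmit and receive spaces with the polynomials in $t$ of degree $<\ell$ and $\le\ell$, so that $H_+=1$ and $H_-=t$. Comparing degrees shows that
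\begin{equation}\label{expand}
\text{a subnetwork with $r>0$ transmit dimensions has at least $r+1$ receive dimensions.}
\end{equation}
Thus $\cB_{\ell,c}$ is stable when $a:b=(\ell+1):\ell$. Its transpose is stable for the reverse ratio.

Let $a\ne b$. Each indecomposable summand of the core has $\theta=0$, so it is one of three such chains. In particular, \emph{the core is split}. Suppose that chain $c$ occurs $\mu_c$ times and has $s_{kc}$ basis vectors at the two nodes of User $k$. Each of these vectors gives a block $G_{kci}$ of $\bar G_k$ with $\mu_c$ columns. By stability, complex-linear maps between the three chains are scalar or zero. So by \eqref{base}, condition \eqref{pack} reads
\begin{equation}\label{explicit}
\sum_{c=1}^3\beta_c\dim_\F\Big\{z\in\F^{s_{kc}}:\ \im\sum_iz_iG_{kci}\subseteq L\Big\}\le\dim L,
\qquad \sum_{c=1}^3\beta_cs_{kc}=\dim\bar V_k .
\end{equation}

\subsection{The $M_T\times M_R$ Channel}\label{regular}
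Suppose that $M_T<M_R$. Put $m=\kappa M-(\kappa-1)N\ge1$ and $m'=\kappa N-(\kappa+1)M\ge0$. The cross links are \emph{regular} if
\[
\cH\cong\bigoplus_{c=1}^3\big(\cB_{\kappa,c}^{\,m}\oplus\cB_{\kappa-1,c}^{\,m'}\big).
\]
A complex-linear map from a chain of length $\ell$ to one of length $\ell'$ is multiplication by a polynomial of degree at most $\ell'-\ell$. Each monomial respects the nodes for exactly one of the three targets. The endomorphisms of $\cH$ therefore have dimension $3(m+m')^2=3(N-M)^2$. Its orbit under changes of basis has dimension $3M^2+3N^2-3(N-M)^2=6MN$, so it is Zariski open.

The signals occupy at most $3M$ dimensions at each receiver. After discarding unused dimensions we may assume that $N\le3M$. By \eqref{expand}, there are two cases.
\begin{itemize}
\item If $m\ge m'$, take $(a,b)=(\kappa+1,\kappa)$. Then $\cH^-=0$, the core consists of the long chains, and $D^\star=3\kappa N$.
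\item If $m<m'$, which forces $\kappa\ge2$, take $(a,b)=(\kappa,\kappa-1)$. Then $\cH^-$ consists of the long chains, the core consists of the short chains, and $D^\star=3m+3(\kappa-1)N=3\kappa M$.
\end{itemize}
Since $m\ge m'$ means $(2\kappa+1)M\ge(2\kappa-1)N$, both cases give $D^\star=3(a+b)\DoF^\star$.

For $M_T>M_R$, we transpose the network and exchange $a$ with $b$, which preserves $D^\star$. For $M=N$, regular means that the cross links are invertible, and $a=b=1$ gives $D^\star=3M$. Part 1 of Theorem \ref{sym} now follows from Lemma \ref{out} and Theorem \ref{main}.

\subsection{Examples}\label{examples}
{\it A $2\times3$ channel.} Let
\[
H_{k,k-1}=\begin{bmatrix}1&0\\0&1\\0&0\end{bmatrix},\quad
H_{k,k+1}=\begin{bmatrix}0&0\\1&0\\0&1\end{bmatrix},\quad
H_{kk}=\begin{bmatrix}1&0\\1&\lambda\\0&1\end{bmatrix}.
\]
At each receiver the three chains produce the vectors $(x,x,y)$, $(x,\lambda y,y)$ and $(0,x,0)$ with $x,y\in\F$. The equalities in \eqref{explicit} force $\beta_c=3/5$. So a line may trap one dimension and a plane may trap three. The only possible violation is the line through $(\lambda,\lambda,1)$, and it is a violation exactly when $\lambda\in\F$. Hence the channel has $6/5$ DoF per user if and only if $\lambda\notin\Q$. Real-linear schemes achieve this if and only if $\lambda\notin\R$, and complex-linear schemes never do.

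{\it Single antennas.} Let $K\ge3$, let all cross gains be nonzero, and take $a=b=1$. Then $\cH$ is stable. Rescale the nodes so that the gains on a spanning tree of the cross links equal 1, and let $\K$ be the field generated by $\F$ and the resulting cross gains. A placement of $\cH$ is one $\K$-linear map $\C\to\C$, used at every node. The load must be $1/2$, and a nonzero vector is trapped in $\ker G_k$ exactly when $H_{kk}\in\K$. Therefore \emph{$K/2$ DoF are attained if and only if no rescaled direct gain lies in $\K$.} For $\F=\Q$ this is the condition of \cite{Gul}, now necessary for every fully connected channel.

\section{DoF Outer Bounds: Preliminaries}\label{prelim}

\subsection{Entropy at the DoF Scale}
Fix a sequence of block lengths $n$ and powers $\rho\to\infty$. All limits along this sequence are taken along one free ultrafilter. A \emph{signal} in a space $\Omega$ is a sequence of random vectors $\xi\in\Omega^n$ with $\mathbb E\|\xi\|^2=O(n\rho)$. Let $[\xi]$ be its rounding to Gaussian integers in a fixed basis, and put
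\[
h(\xi)=\lim\frac{H([\xi]\mid Q)}{n\log\rho}\in[0,\dim\Omega].
\]
Here $Q$ is a discrete background variable, which is constant until Section \ref{doubling}. Independence and copies are always meant conditionally on $Q$, and $\xi'$ denotes an independent copy of $\xi$. Conditional entropy and mutual information, written $\imath$, are formed from $h$ in the usual way, and the Shannon inequalities hold. For a fixed linear map $g$, the rounding $[\xi]$ determines $[g\xi]$ up to $O(n)$ bits, so $h(g\xi\mid\xi)=0$.

\subsection{Entropy Profiles}
For a network, let $U=\bigoplus U_j$, and let $\hat U$ be the space of linear forms on $U$. Let $\hat U_j$ and $\hat V_k$ be the subspaces of forms in $x_j$ and in $\sum_{j\neq k}H_{kj}x_j$. A \emph{profile} is a monotone submodular function $f$ on the subspaces of $\hat U$ with
\[
0\le f(W)\le\dim W,\qquad f(\hat U)=\sum_jf(\hat U_j).
\]
Independent inputs have the profile $f(W)=h(WX)$, where $WX$ lists a basis of $W$ evaluated at $X$.

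A \emph{product subspace} is one of the form $P=\bigoplus P_j$ with $P_j\subseteq U_j$. Given subspaces $W_l\subseteq\hat U$ and real weights $a_j,b_l\ge0$, write
\[
\theta(f)=\sum a_jf(\hat U_j)-\sum b_lf(W_l),\qquad \theta(P)=\sum a_j\dim P_j-\sum b_l\dim(W_l|_P).
\]
Unless stated otherwise, $W_k=\hat V_k$. Then $\theta(P)$ is the value of $\theta$ on the subnetwork generated by $P$.

The next lemma is a version of the finiteness theorem of \cite{AJN}, whose connection to quivers is due to \cite{CD}. We follow the inductive method of \cite{BCCT}.

\begin{lemma}\label{profile}
Every profile satisfies $\theta(f)\le\max_P\theta(P)$.
\end{lemma}
\begin{proof}
By submodularity, $f$ is additive on direct sums of subspaces of the $\hat U_j$. A product subspace $P$ therefore yields two profiles. On $P$ we have $f_P(W/P^\perp)=f(W)-f(P^\perp)$, with the subspaces $W_l|_P$. On $U/P$ we have the restriction $f_{U/P}$ of $f$ to $P^\perp$, with the subspaces $W_l\cap P^\perp$. Submodularity gives
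\begin{equation}\label{split}
\theta(f)\le\theta(f_P)+\theta(f_{U/P}).
\end{equation}
Also $\theta(\tilde P/P)=\theta(\tilde P)-\theta(P)$ for product subspaces $\tilde P\supseteq P$.

We induct on $\dim U$. The vectors $(a,b,c)\ge0$ with $\theta(P)\le c$ for all $P$ form a pointed polyhedral cone. It suffices to prove $\theta(f)\le c$ on its extreme rays. If $\theta(P)=c$ for some $0\ne P\ne U$, induction gives $\theta(f_P)\le c$ and $\theta(f_{U/P})\le0$, as required.

Otherwise, only the sign constraints and $\theta(U)\le c$ can be active, so at most two coordinates are nonzero. The case $a=0$ is trivial. If $b=0$, then $\theta(f)\le\theta(U)\le c$. In the remaining case only $a_j$ and $b_l$ are nonzero, and we may assume $U_j\neq0$. The constraints force $W_l$ to restrict onto the dual of $U_j$, and $a_j\le b_l$. Then $f(W_l)\ge f(\hat U)-f(\sum_{i\ne j}\hat U_i)=f(\hat U_j)$, so $\theta(f)\le0$.
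\end{proof}

An input on the core is \emph{tight} if its profile has $\theta(f)=0$. By \eqref{split} and Lemma \ref{profile}, the image of a tight input in a quotient network with $\theta=0$ is tight.

\subsection{Covering}
Put $\partial(\eta,\xi)=h(\xi+\eta')-h(\xi)=\imath(\eta';\xi+\eta')$. We say that $\xi$ \emph{covers} $\eta$, written $\eta\prec\xi$, if $\partial(\eta,\xi)=0$. The following rules come from the entropic sumset calculus of \cite{Ruz,Tao}. We use Ruzsa's triangle inequality for independent signals,
\[
h(\xi_1-\xi_2)\le h(\xi_1-\xi_3)+h(\xi_2-\xi_3)-h(\xi_3).
\]

\begin{lemma}\label{cover}
The following hold for every joint distribution of the signals involved, unless independence is specified.
\begin{enumerate}
\item[(a)] Covering is transitive. It is preserved by applying a linear map to both sides, and by adding an independent signal on the right. If $\eta\prec\xi$ and $h(\eta)=h(\xi)$, then $\xi\prec\eta$. If $\eta_i\prec\xi_i$ and $\xi_1,\xi_2$ are independent, then $(\eta_1,\eta_2)\prec(\xi_1,\xi_2)$.
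\item[(b)] If $\xi$ covers $\eta_1$ and $\eta_2$, it covers their rational linear combinations.
\item[(c)] If $\eta\prec\xi$ and $\zeta\in\{\eta,\xi+\eta\}$, then $h(\zeta\mid g\zeta)\le h(\xi\mid g\xi)$ for every linear map $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By data processing, $\partial$ does not increase under a linear map or when an independent signal is added to its second argument. The latter gives $\partial(\eta,\zeta)\le\partial(\eta,\xi)+\partial(\xi,\zeta)$. The last two claims follow from the definition and from subadditivity of entropy.

(b) Let $\gamma_r$ be the sum of $r$ copies of $\eta_1$ and $r$ copies of $\eta_2$, all independent. Adding them one at a time shows that $\gamma_r\prec\xi$. Put $p(\zeta)=\lim_r\partial(\zeta,\gamma_r)$. Then $p(\zeta)=0$ implies $\zeta\prec\xi$. The function $p$ is subadditive, because
\[
\partial(\zeta_1+\zeta_2,\gamma_{2r})\le\partial\big((\zeta_1,\zeta_2),(\gamma_r,\gamma_r')\big)\le\partial(\zeta_1,\gamma_r)+\partial(\zeta_2,\gamma_r).
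\]
The sequence $h(\gamma_r)$ is nondecreasing and bounded. Hence $p(\eta_i)=0$, and $\partial(\gamma_{qr},\gamma_r)\to0$ for each integer $q\ge1$. Ruzsa's inequality gives $\partial(-\gamma_r,\gamma_r)\le2\partial(\gamma_r,\gamma_r)\to0$. Moreover,
\[
\partial(\gamma_r/q,\gamma_r)=\partial(q\gamma_r,\gamma_r)\le q\,\partial(\gamma_r,\gamma_r)+\partial(\gamma_{qr},\gamma_r)\to0 .
\]
So the zero set of $p$ is closed under addition, negation and division by $q$.

(c) Adding an independent signal to $\zeta$ cannot decrease $h(\zeta\mid g\zeta)$, as we see by conditioning on that signal. Adding an independent covered signal to $\xi$ leaves $h(\xi\mid g\xi)$ unchanged. This settles $\zeta=\eta$. For $\zeta=\xi+\eta$, build $\gamma_r$ from $\eta$. Since $p(\pm\eta)=0$, we have $p(\zeta)=p(\xi)$, that is, $h(\zeta+\gamma_r)-h(\xi+\gamma_r)\to0$. The same holds after applying $g$. Now use the first two sentences with the signal $\gamma_r$.
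\end{proof}

\subsection{Block Determinants}
The following standard fact combines King's criterion \cite{King} with the determinantal description of semi-invariants \cite{DW,SV}.

\begin{fact}\label{king}
Consider finite-dimensional spaces $P_i$ and $T_l$, positive integers $a_i,b_l$, and finitely many linear maps $g:P_i\to T_l$. Suppose that $\sum a_i\dim P_i'\le\sum b_l\dim T_l'$ whenever the subspaces $P_i'$ are mapped into the subspaces $T_l'$, with equality for the full spaces. Then for some $r\ge1$ there are $rb_l\times ra_i$ matrices $C_g$ such that the block matrix $\big[\sum_{g:i\to l}g\otimes C_g\big]_{l,i}$ is invertible.
\end{fact}

Generic matrices $C_g$ then work, so they can be taken integral. Multiples of $r$ also work. For real spaces it suffices to test real subspaces, because the largest family of complex subspaces with maximal violation is unique, and so is invariant under conjugation.

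\section{Information Theoretic DoF Outer Bound}\label{converse}

\subsection{The Bound and the Reduction to the Core}
Choose a sequence of schemes approaching $D_\F$, with inputs $X_k$ and limiting DoF $d_k$. For linear schemes, use white Gaussian inputs on the $A_k$, with $\rho$ growing fast enough. In that case $X+\lambda X'$ is distributed as $\sqrt{1+|\lambda|^2}\,X$ for $\lambda\in\F$. So $\lambda\eta\prec\eta$ for all linear images $\eta$ of independent copies of $X$, and Lemma \ref{cover}(b) holds for these signals with coefficients in $\F$.

Let $\xi_k=(X_k,S_k)$. Every signal satisfies $I(\eta;\eta+\omega)=H([\eta])+O(n)$, since both $H([\eta]\mid\eta+\omega)$ and $I(\eta;\eta+\omega\mid[\eta])$ are $O(n)$. Fano's inequality therefore gives
\[
d_k\le h(G_k\xi_k)-h(S_k)\le\min\{h(X_k),\,N_k-h(S_k)\}.
\]
Weighting these two bounds by $a_k$ and $b_k$, and using Lemma \ref{profile}, we get $D_\F\le\theta(f)+\sum b_kN_k\le D^\star$.

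From now on suppose that equality holds. Then $\theta(f)=\theta^\star$ and $h(G_k\xi_k)=h(\xi_k)=N_k$. Apply \eqref{split} along $\cH^-\subseteq\cH^+\subseteq\cH$. Each of the three resulting profiles attains equality in Lemma \ref{profile}.

On $\cH^-$ the only maximizer is the whole space, and on $\cH/\cH^+$ it is zero. These remain the maximizers under small changes of the weights. Since Lemma \ref{profile} holds for all nearby weights, the two profiles agree with the dimensions of these maximizers on each $\hat U_j$ and $\hat V_k$.

In particular, $X_j$ has zero entropy modulo $U_j(\cH^+)$. We may thus project it onto $U_j(\cH^+)$ without changing the profile. The image $\bar X$ in the core is tight, and $h(\xi_k)=\dim E_k(\cH^-)+h(\bar\xi_k)$. Therefore
\[
N_k=h(G_k\xi_k)\le\dim G_kE_k(\cH^-)+h(\bar G_k\bar\xi_k)\le\dim E_k(\cH^-)+h(\bar\xi_k)=N_k .
\]
So $G_k$ is injective on $E_k(\cH^-)$, and $h(\bar\xi_k)=h(\bar G_k\bar\xi_k)=\dim\bar V_k$. For $Z=\bar G_k^{-1}L$ it follows that
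\[
h(\bar\xi_k\mid\bar\xi_k\bmod Z)=\dim\bar V_k-h(\bar G_k\bar\xi_k\bmod L)\le\dim L,
\]
with equality for $L=\bar V_k$. We now work on the core and drop the bars. Lemma \ref{out} has been reduced to a statement that does not involve the direct links.

\begin{proposition}\label{loads}
Under either hypothesis of Lemma \ref{out}, there are templates and loads such that, for every $k$ and every subspace $Z\subseteq E_k(\cC)$,
\begin{equation}\label{goal}
h(\xi_k\mid\xi_k\bmod Z)\ge\sum_\cB\beta_\cB\dim\cB[Z],\quad\text{with equality for }Z=E_k(\cC).
\end{equation}
\end{proposition}

The rest of this section proves the proposition for a split core $\cC=\bigoplus_i\cC^i$. By Section \ref{chains}, this leaves only $K=3$ with $a=b$, which is treated in the Appendix.

\subsection{Tight Profiles}
Superscripts denote components in the stable summands. Call $\cC^i$ \emph{elementary} if $\dim U^i=1$, and list the other summands first. Let $\cL$ be the lattice generated by $0$, the $\hat U_j$ and the $\hat V_k$ under sums and intersections. Its members are \emph{graded}, meaning that $W=\bigoplus_iW^i$.

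\begin{lemma}\label{lattice}
Let $f$ be a profile with $\theta(f)=0$. Put
\[
\beta_i=\frac{f(\hat U^{\le i})-f(\hat U^{<i})}{\dim U^i},\qquad w(W)=\sum_i\beta_i\dim W^i.
\]
Then $f(W)\ge w(W)$ for every graded $W$, with equality on $\cL$.
\end{lemma}
\begin{proof}
First let $\cC$ be stable. Add $W$ to the list $(\hat V_k)$ with a small weight $\epsilon\ge0$. Change the other weights by small amounts $\delta a,\delta b$, keeping $\theta(U)=0$. By stability the maximum in Lemma \ref{profile} is still zero, so
\[
\sum\delta a_jf(\hat U_j)-\sum\delta b_kf(\hat V_k)\le\epsilon f(W).
\]
Taking $\epsilon=0$ shows that $f=\beta_1\dim$ on the $\hat U_j$ and $\hat V_k$. Taking $\epsilon>0$ then gives $f(W)\ge\beta_1\dim W$.

In general, put $f^i(W^i)=f(W^i+\hat U^{<i})-f(\hat U^{<i})$. By \eqref{split} and Lemma \ref{profile}, each $\theta(f^i)$ is zero. Submodularity gives $f(W)\ge\sum_if^i(W^i)\ge w(W)$. Equality holds for the $\hat U_j$ because $f(\hat U)=w(\hat U)$, and then for the $\hat V_k$ because $\theta(f)=0$. Finally, $f-w$ is nonnegative and submodular on graded subspaces, so its zero set is a lattice.
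\end{proof}

The next lemma finds an additive relation in every non-elementary summand.

\begin{lemma}\label{triple}
If $\cC^i$ is not elementary, there are $A,W_1,W_2\in\cL$ and an index $j$ with
\[
A\subseteq\hat U_j,\qquad A^i\neq0,\qquad A\subseteq W_1+W_2,\qquad A\cap W_1=A\cap W_2=0.
\]
\end{lemma}
\begin{proof}
We first work in the lattice $\cL^i$ of $\cC^i$. Choose a minimal nonzero member $A$ inside some $\hat U^i_j$. Every member either contains $A$ or meets it in zero. Suppose that no suitable $W_1,W_2$ exist. Then the members that meet $A$ in zero are closed under sums, so there is a largest one, $W_0$. Choose $\lambda\in A$ and $x\in U^i$ with $\lambda(x)=1$ and $W_0x=0$. Each generator of $\cL^i$ contains $\lambda$ or annihilates $x$. Hence $\C x$ and $\ker\lambda$ are nonzero proper product subspaces with $\theta(\C x)+\theta(\ker\lambda)=0$. This contradicts stability.

To lift the triple to $\cL$, let $\alpha(W)$, for a subspace $W\subseteq\hat U^i$, be the smallest member of $\cL$ whose $i$th component contains $W$. The map $\alpha$ preserves sums, and $\alpha(\hat U_j^i)\subseteq\hat U_j$ and $\alpha(\hat V_k^i)\subseteq\hat V_k$. So $f_\alpha=\dim\alpha/\dim U$ is a profile on $\cC^i$. Also $\alpha(\hat U^i)=P^\perp$ for a product subspace $P$, and
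\[
\dim U\cdot\theta(f_\alpha)\ge\sum a_j\dim(\hat U_j\cap P^\perp)-\sum b_k\dim(\hat V_k\cap P^\perp)=-\theta(P)\ge0 .
\]
By Lemmas \ref{profile} and \ref{lattice}, $f_\alpha$ is proportional to dimension on $\cL^i$. Thus $\alpha$ takes direct sums in $\cL^i$ to direct sums, and $\alpha(A),\alpha(W_1),\alpha(W_2)$ have the required properties.
\end{proof}

\subsection{Tight Inputs Cover Themselves}\label{doubling}
Let $\cC^\circ$ be the sum of the non-elementary summands, with input $X^\circ$. The next proof combines conditionally independent copies, as in the entropic Balog--Szemer\'edi--Gowers theorem \cite{Tao}, with the doubling method of \cite{GN}.

\begin{lemma}\label{self}
The variable $Q$ can be enlarged, keeping the inputs independent and their profile unchanged, so that $X^\circ\prec X^\circ$.
\end{lemma}
\begin{proof}
For linear schemes no enlargement is needed. Otherwise, take a triple from Lemma \ref{triple}. Let $\tilde X$ be a copy of $X$ that is conditionally independent given $(Q,[W_2X])$. For $W\in\cL$,
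\begin{equation}\label{pair}
h(WX,W\tilde X)=2w(W)-w(W\cap W_2).
\end{equation}
Indeed, the two signals share $(W\cap W_2)X$, which gives the upper bound. Conditioning on $W_2X$ gives the lower bound $w(W\cap W_2)+2\big(w(W+W_2)-w(W_2)\big)$, which is the same number.

The entries of $W_2(X-\tilde X)$ are bounded and $A\subseteq W_1+W_2$. So $A(X-\tilde X)$ has zero entropy given $(W_1X,W_1\tilde X)$, as well as given $(AX,A\tilde X)$. Its entropy is at most the mutual information of these pairs. By \eqref{pair} and modularity,
\[
h(AX-A\tilde X)\le w\big((A+W_1)\cap W_2\big)-w(W_1\cap W_2)=w(A).
\]

Now draw $Q_1$ from the conditional law of $[W_2X]$ given $(Q,[AX])$, using fresh randomness. Since $AX$ depends on only one transmitter, the inputs are independent given $(Q,Q_1)$. Lemma \ref{lattice} gives $\imath(AX;W_2X)=0$. Hence $I(X;Q_1\mid Q)=o(n\log\rho)$, and the profile is unchanged. With $(Q,Q_1)$ as background, the last display gives
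\begin{equation}\label{small}
h(AX-AX')\le w(A).
\end{equation}
Repeat this for every non-elementary summand. Later enlargements preserve \eqref{small}: apply Ruzsa's inequality with a third copy drawn given only the old background.

Both $W\mapsto h(W(X-X'))$ and $W\mapsto h(WX\mid X-X')$ are profiles. Their sum is at most $2f$, with equality on each $\hat U_j$. Their values of $\theta$ thus have a nonnegative sum, so both are zero. Let $\beta_i^+$ be the numbers that Lemma \ref{lattice} assigns to $X-X'$. Conditioning on $X'$ gives $\beta^+_i\ge\beta_i$ for all $i$. Then \eqref{small} and $A^i\ne0$ force $\beta_i^+=\beta_i$ for each non-elementary summand. These summands come first, so $h(X^\circ-X'^\circ)=h(X^\circ)$. Lemma \ref{cover}(b) removes the sign.
\end{proof}

\subsection{Proof of Proposition \ref{loads} for Split Cores}
Let $\Omega=\bigoplus_kE_k(\cC^\circ)$. Let $\Xi$ be a signal in $\Omega$ with independent components distributed as the $X_k^\circ$ and $S_k^\circ$. By Lemmas \ref{cover} and \ref{self},
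\[
\mathcal M=\{g\in\operatorname{End}_\C\Omega:\ g\Xi\prec\Xi\}
\]
is an $\F$-algebra that contains the node projections and the cross links. Rings of this kind are familiar from sum-product theory \cite{BKT,BB}. We need two further properties.

First, Fact \ref{king} gives an invertible matrix $\sigma=[H_{kj}\otimes C_{kj}]$ on $\cC^\circ$ with integral $C_{kj}$. Let $\mathbf X$ consist of $ra_j$ copies of each $X_j^\circ$, and let $\mathbf S$ consist of $rb_k$ copies of each $S_k^\circ$, all independent. Then $\sigma\mathbf X\prec\mathbf S$, and the two entropies agree because $X^\circ$ is tight. Hence $\sigma^{-1}\mathbf S\prec\mathbf X$. It follows that each block of $\sigma^{-1}$, as a map from a receive node to a transmit node, lies in $\mathcal M$.

Second, let $g\in\mathcal M$ with $\rank g=\rank g^2$. Its \emph{group inverse} $g^\#$ inverts $g$ on $\im g$ and vanishes on $\ker g$. We have $g^2\Xi\prec g\Xi$ with equal entropies, so $g\Xi\prec g^2\Xi$. Applying $g^\#$ twice gives $g^\#\Xi\prec gg^\#\Xi\prec g\Xi$. Thus $g^\#\in\mathcal M$.

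Let $\Lambda\subseteq\mathcal M$ be the smallest $\F$-algebra that contains the node projections, the cross links and the blocks of $\sigma^{-1}$, and is closed under group inverses. Its elements preserve each summand $\cC^i$.

\begin{lemma}
The ring $\Lambda$ is semisimple.
\end{lemma}
\begin{proof}
A $\Lambda$-invariant complex subspace of $\cC^i$ is a subnetwork on which $\sigma$ is bijective. It has $\theta=0$, so it is trivial by stability. Hence the complex span of $\Lambda$ is semisimple, and its trace form is nondegenerate. Every nonzero right ideal of $\Lambda$ therefore contains a non-nilpotent element. A suitable power $g$ of this element gives a nonzero idempotent $gg^\#$ in the ideal.

Let $J$ be a right ideal, and let $e\in J$ be an idempotent of maximal rank. If $(1-e)J$ contained a nonzero idempotent $e_1$, then $e+e_1-e_1e\in J$ would be an idempotent of larger trace. So $J=e\Lambda$. Thus every right ideal is a direct summand.
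\end{proof}

Take the templates $\cC^i$ with loads $\beta_i$. The equality in \eqref{goal} is given by Lemma \ref{lattice}. For the inequality, we may replace $Z$ by its subspace $\bigoplus_i\cC^i[Z]$. We may therefore assume that $Z=\bigoplus Z^i$ is invariant under all $\F$-placements of $\cC$ in itself, and we must obtain the lower bound $\sum\beta_i\dim Z^i$.

The non-elementary part $Z^\circ$ is invariant under $\operatorname{End}_\Lambda\Omega$. By the double centralizer theorem for semisimple rings, $Z^\circ=e\Omega$ for an idempotent $e\in\Lambda$. Multiplying $e$ on the right by the projection onto $E_k(\cC^\circ)$, we may regard it as an idempotent on that space. For $\xi=\xi_k^\circ$ we have $e\xi+(1-e)\xi'\prec\xi$. So $h(e\xi)+h((1-e)\xi)\le h(\xi)$, which gives
\[
h(\xi\mid\xi\bmod Z^\circ)\ge h(e\xi)\ge\sum_{\cC^i\subseteq\cC^\circ}\beta_i\dim Z^i .
\]
The last step is Lemma \ref{lattice}, since $x\mapsto(x_k,\sum_{j\neq k}H_{kj}x_j)$ maps $U^i$ onto $E_k(\cC^i)$.

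An elementary summand is determined by its transmitter $j$ and its set $J$ of receivers, and $a_j=\sum_{l\in J}b_l$. Suppose that a nonzero form $\lambda$ on some $U^i$ lies in $\hat U_j\cap\bigcap_{l\in J}\hat V_l$. Then $\theta(\ker\lambda)\ge0$ in $\cC^i$, so $\cC^i$ is elementary of type $(j,J)$. Hence the forms on the summands of one type make up a member of $\cL$. By Lemma \ref{lattice}, the entropies of these groups of summands and of $X^\circ$ add up to $h(X)$, so the groups can be treated separately.

Within a group, each $E_k(\cC^i)$ has dimension at most one. By invariance, $Z$ contains all of these spaces or meets their sum in zero. In both cases the required bound holds with equality. Adding the contributions proves \eqref{goal}.\qed

\section{DoF Achievability}\label{achieve}

Fix a packing and discard the templates of load zero. We will achieve
\begin{equation}\label{dk}
d_k=\dim U_k(\cH^-)+\sum_\cB\beta_\cB\dim U_k(\cB).
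\end{equation}
By the equality in \eqref{pack}, $N_k-d_k$ is the same expression with $V_k$ in place of $U_k$. Hence $\sum(a_k+b_k)d_k=D^\star$, and Lemma \ref{in} will follow.

\subsection{Arbitrary Codes: $\F=\Q$}
We use the monomial alphabets of \cite{CJ,MGMK,Gul}, and spread their digits by random placements. Counting errors according to the subspace they span is an idea from metric Diophantine approximation \cite{ABRS}.

Fix a small $\epsilon>0$ and bases of the templates. Let $\cA(p,q)$ be the set of integer combinations, with coefficients in $[-q,q]$, of the monomials of degree at most $p$ in the link coefficients of the templates. As $q\to\infty$, the ratio $\log|\cA(p,q)|/\log q$ tends to the rational dimension of the span of these monomials. This dimension grows at most polynomially in $p$. So, for any fixed integer $c$, we can choose $\cA=\cA(p,q)$ and $\tilde\cA=\cA(p+1,cq)$ with $\log|\tilde\cA|\le(1+\epsilon)\log|\cA|$.

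A \emph{digit} of $\cB$ at Transmitter $j$ is a vector $x_j\in U_j(\cB)$ with coordinates in $\cA$. The corresponding received digit is $z=(x_k,\sum_{j\ne k}H_{kj}x_j)\in E_k(\cB)$. For $c$ large enough in terms of the templates, differences of received digits have coordinates in $\tilde\cA$.

For each of the finitely many such differences $z$, let $L(z)$ be the subspace of all values $\bar G_k\phi(z)$. For each template, choose finitely many placements whose values span every $L(z)$ at every receiver. A random placement is a combination of these with independent standard complex Gaussian coefficients. Take
\[
m_\cB=\big\lfloor(1-2\epsilon)\beta_\cB\log\rho/\log|\tilde\cA|\big\rfloor
\]
independent random placements of each template, and list all of them as $\phi_i$.

Consider a nonzero tuple $(z_i)$ of differences at Receiver $k$, and put $L=\sum_iL(z_i)$. Each $z_i$ is trapped in $\bar G_k^{-1}L$, so $L\neq0$ by \eqref{pack}. The subspace $L$ ranges over a finite set that does not depend on $\rho$. A subspace of dimension $r$ contains at most $|\tilde\cA|^r$ vectors with coordinates in $\tilde\cA$. By \eqref{pack}, at most $\rho^{(1-2\epsilon)\dim L}$ tuples give the same $L$.

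The vector $\sum_i\bar G_k\phi_i(z_i)$ is Gaussian on $L$. Its covariance there is bounded below by a positive constant, since the $z_i$ come from a fixed finite set. Its norm is therefore less than $\rho^{-(1-\epsilon)/2}$ with probability $O(\rho^{-(1-\epsilon)\dim L})$. By the union bound, for large $\rho$ we can fix placements such that this happens for no tuple at any receiver, and such that the moduli of the Gaussian coefficients have sum $O(\log\rho)$.

Transmitter $j$ picks uniform digits $x_{j,i}$ and sends a fixed linear lift to $U_j(\cH^+)$ of
\[
\sqrt\rho\,(\log\rho)^{-2}\sum_i\phi_i(x_{j,i}).
\]
It adds an independent white Gaussian vector of power at most $\rho/2$, proportional to $\rho$, on $U_j(\cH^-)$. The power constraint holds for large $\rho$.

The Gaussian parts vanish in $\bar V_k$. Placements are additive and commute with the cross links, so Receiver $k$ sees there a constellation of received digits with minimum distance at least $\rho^{\epsilon/2}(\log\rho)^{-2}$. It recovers these digits with vanishing error probability. It can then cancel its own core signal, and all interference modulo $V_k(\cH^-)$. Since $G_k$ is injective on $E_k(\cH^-)$, an interference-free channel of rank $\dim U_k(\cH^-)$ remains. By Fano's inequality, $I(X_k;Y_k)\ge((1-3\epsilon)d_k-o(1))\log\rho$. Independent random codebooks achieve these rates, and we let $\epsilon\to0$.\qed

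\subsection{Linear Schemes: $\F=\R,\C$}
Condition \eqref{pack} has finitely many distinct constraints, all with integer coefficients. So we may take rational loads $\beta_\cB=m_\cB/T$.

At Receiver $k$, apply Fact \ref{king} over $\F$. The sources are the $E_k(\cB)$, with weights $m_\cB$. The sink is $\bar V_k$, with weight $T$. The maps are $\bar G_k\phi$, with $\phi$ running through $\F$-bases of the placements. The images of given source subspaces span a complex subspace $L$, and these source subspaces are trapped in $\bar G_k^{-1}L$. Thus \eqref{pack} is the required hypothesis.

After multiplying $T$ and the $m_\cB$ by a common integer, a generic $\F$-linear map of networks $\Phi:\bigoplus\cB^{m_\cB}\to\cC^T$ makes every $\bar G_k\Phi$ bijective. Let $\mathcal S\subseteq(\cH^+)^T$ be the preimage of $\im\Phi$. Then $G_k$ is injective on $E_k(\mathcal S)$. So $A_k=U_k(\mathcal S)$ is a linear scheme that achieves \eqref{dk}.\qed

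\subsection{Linear Schemes for Almost All Channels}\label{generic}
We prove Part 2 of Theorem \ref{sym}. The case $M=N\ge2$ is in \cite{CJ}. For $M=N=1$ and $\F=\R,\C$, the field $\K$ of Section \ref{examples} is almost surely $\C$, so the bound is not attained. By transposition of linear schemes, we may now assume that $M_T<M_R\le3M_T$.

The core consists of $\mu$ copies of each of three chains of length $\ell$. Put $s=2\ell+1$ and $\bar N=N-\dim E_k(\cH^-)$. Section \ref{regular} gives
\[
\begin{array}{c|cccc}
&\ell&\mu&\bar N&\mu s-\bar N\\\hline
m\ge m'&\kappa&m&(\ell+1)m+\ell m'&\ell(m-m')\\
m<m'&\kappa-1&m'&(\ell+1)(m'-m)&(\ell+1)m+\ell m'
\end{array}
\]
The two nodes of a user are opposite on the hexagon. So $\sum_cs_{kc}=\sum_ks_{kc}=s$ and $s_{kc}\le\lceil s/3\rceil\le\ell$. We use equal loads $\bar N/s$.

For generic $H_{kk}$, the kernel of $G_k$ is a generic subspace of codimension $N$ in $U_k\oplus V_k$. It meets $E_k(\cH^-)$ in zero, and $\ker\bar G_k$ is a generic subspace of codimension $\bar N$. The packing condition depends only on this kernel. It is therefore enough to verify it for almost every $\bar N\times\mu s$ matrix $\bar G_k$. If $\bar N=\mu s$, this matrix is invertible and the condition holds. Assume that $\bar N<\mu s$.

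A violation of \eqref{explicit} gives subspaces $Z_c\subseteq\F^{s_{kc}}$, of dimensions $z_c$ with sum $xs$, such that $\bar G_k$ has rank $l<x\bar N$ on $\bigoplus Z_c\otimes_\F\C^\mu$. For fixed $Z_c$, this event has complex codimension
\[
(\mu xs-l)(\bar N-l)>x(1-x)\,\bar N(\mu s-\bar N).
\]
By concavity of $x(1-x)$, the number of $\F$-parameters in the $Z_c$ is
\[
\sum_cz_c(s_{kc}-z_c)\le x(1-x)\,\ell s .
\]
The violating matrices thus form a semialgebraic set of positive codimension whenever
\[
\dim_\F\C\cdot\bar N(\mu s-\bar N)\ge\ell s .
\]
By the table, this always holds for $\F=\R$. It holds for $\F=\C$ unless $(m,m')=(1,0)$, that is, unless $N=M+1$. For $(M,N)=(1,2)$ all $s_{kc}$ equal 1, so there are no parameters and the conclusion holds as well. Lemma \ref{in} now supplies the schemes.

Finally, let $(M,N)=(p,p+1)$ with $p\ge2$, and suppose that a $\C$-packing exists. Summing the equalities in \eqref{explicit} gives $\sum\beta_c=3(p+1)/(2p+1)>3/2$. Since $\mu=1$, we have $\beta_c\le1$. At each receiver, the two largest $s_{kc}$ have sum $s-\lfloor s/3\rfloor>p+1$. So either one of these two chains has a nonzero vector in $\ker\bar G_k$, and hence load zero, or their images share a line. In both cases their loads have sum at most 1. By cyclic symmetry this applies to all three pairs of chains, giving $\sum\beta_c\le3/2$. This is a contradiction, so $D_\C<D^\star$ by Theorem \ref{main}.\qed

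\section{Conclusion}

A single packing condition, read over $\Q$, $\R$ or $\C$, decides whether a three-user channel attains the DoF bound with arbitrary, real-linear or complex-linear schemes. It describes exactly which direct links are exceptional for the bound of \cite{WGJ}. It also settles, for all $M_T$ and $M_R$, whether linear schemes reach that bound on almost all constant channels.

Three questions are not answered here. We do not compute the DoF when the condition fails. For $K\ge4$, necessity is proved only for split cores. Finally, we do not determine the shortest symbol extension that suffices.

\appendix
\section*{Appendix}
\section{Proof of Proposition \ref{loads} for $K=3$ and $a=b$}

By the classification in Section \ref{chains}, the core is a direct sum of chains with equally many transmit and receive vectors and of a network with invertible links. Hence $\cC=\cC^{\rm f}\oplus\cC^\infty$, where $H_+$ is invertible on $\cC^{\rm f}$, while on $\cC^\infty$ the map $H_-$ is invertible and $R_\infty=H_-^{-1}H_+$ is nilpotent. Put $R=H_+^{-1}H_-$ on $\cC^{\rm f}$. It maps $U_j$ to $U_{j+1}$. Identifying receive and transmit spaces through the invertible maps, we have
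\[
S_k^{\rm f}=X^{\rm f}_{k-1}+RX^{\rm f}_{k+1},\qquad S_k^\infty=X^\infty_{k+1}+R_\infty X^\infty_{k-1}.
\]
Since $X^{\rm f}$ is tight, the inequalities $h(S^{\rm f}_k)\ge h(X^{\rm f}_{k-1})$ are equalities. Thus $RX_j^{\rm f}\prec X_{j+1}^{\rm f}$. By Lemma \ref{cover},
\begin{equation}\label{poly}
g(R)X^{\rm f}\prec X^{\rm f}\qquad\text{for all }g\in t\,\F[t].
\end{equation}

\emph{Step 1: Independent parts.} Let $J_s=\sum_j\imath(X_j^{\rm f};R_\infty^sX_j^\infty)$. The input is tight on $\cC^{\rm f}$, on $\cC^\infty/\ker R_\infty^s$, and on their direct sum. Also $\imath(S_k^{\rm f};X_{k+1})=0$. Therefore
\[
J_s=\sum_k\imath(S_k^{\rm f};R_\infty^sS_k^\infty)\le\sum_k\imath(S_k^{\rm f};R_\infty^sS_k^\infty\mid X_{k+1})=J_{s+1}.
\]
As $R_\infty$ is nilpotent, $J_0=0$.

Next, decompose $\cC^{\rm f}$ according to the generalized eigenspaces of $R^3$, in the following order. To each part we attach a polynomial $\pi$.
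\begin{itemize}
\item The eigenvalues that are transcendental over $\F$, with $\pi=0$.
\item The roots of each monic irreducible $q\in\F[x]$ other than $x$, with $\pi=q(t^3)$.
\item The eigenvalue zero, with $\pi=t$.
\end{itemize}
Let $X^1$ be the input on a part with $\pi\ne t$, and let $X^2$ be the input on all later parts. Some $g\in t\F[t]$ is invertible on the former and zero on the latter. By \eqref{poly}, $(g(R)X^1,0)\prec(X^1,X^2)$, which implies $h(X^1,X^2)\ge h(X^1)+h(X^2)$.

Entropy is thus additive over all the parts. Since $Z$ contains the direct sum of its intersections with them, it suffices to prove \eqref{goal} on each part. The part $\cC^\infty$ is the case $\pi=t$ with the orientation reversed. We now fix one part and omit superscripts.

\emph{Step 2: Templates and loads.} Let $\cO$ be obtained from $\F[t]$ by inverting all polynomials in $t^3$ that are invertible at $t=R$. It is graded by degree modulo 3. Each nonzero homogeneous element is a unit times a power of $\pi$, where $\pi^0=1$.

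The templates are the cyclic modules $B=\cO/(\pi^s)$ with generator at Transmitter $j$. Here $s$ runs from 1 to the nilpotency index of $\pi(R)$. Each is a network with $U=V=B$, $H_+=1$ and $H_-=t$, so $E_k=B_k\oplus B_{k-1}$. Placements are graded module maps. Following \eqref{base}, we count dimensions over $\F$, or over $\Q(t^3)$ when $\pi=0$.

We claim that there are nonnegative loads with
\begin{equation}\label{ranks}
h(\pi^sX_j)=\sum_B\beta_B\dim\pi^sB_j\qquad\text{for all }j\text{ and }s\ge0.
\end{equation}
Put $c_{j,s}=h(\pi^sX_j\mid\pi^{s+1}X_j)$. If $\pi=t$, give the template $(j,s)$ the load $c_{j,s-1}-c_{j-1,s}$. This is nonnegative by Lemma \ref{cover}(c), because $R^sX_{j-1}\prec R^{s-1}X_j$. Telescoping gives \eqref{ranks}.

If $\pi\ne t$, then $R$ is invertible, so $X\prec RX\prec X$. Hence \eqref{poly} holds for all $g\in\F[t]$. Neither $c_s=c_{j,s}$ nor the template depends on $j$. Use one template for each $s$, with load $(c_{s-1}-c_s)/\deg q$, reading $\deg q=1$ if $\pi=0$. Again Lemma \ref{cover}(c) gives nonnegativity, and telescoping gives \eqref{ranks}.

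Since $h(\xi_k)=h(X_k)+h(X_{k-1})$, the case $s=0$ of \eqref{ranks} is the equality in \eqref{goal}.

\emph{Step 3: A rank bound.} Let $\Gamma$ be a homogeneous matrix over $\cO$. This means that its rows and columns are labeled by transmitters, and each entry has the corresponding degree. Let $\mathbf X$ consist of independent copies of the inputs, one for each column. Put $\rk\Gamma=\sum_B\beta_B\rank(\Gamma\text{ on }B)$. Then
\begin{equation}\label{lower}
h(\Gamma\mathbf X)\ge\rk\Gamma,\quad\text{with equality if $\Gamma$ is diagonal.}
\end{equation}
To see this, choose a nonzero entry with the lowest power of $\pi$. Reordering and invertible row operations bring $\Gamma$ to the form $\left[\begin{smallmatrix}\pi^s&*\\0&\Gamma_1\end{smallmatrix}\right]$, with $*$ divisible by $\pi^s$. By \eqref{ranks}, $\rk\Gamma=h(\pi^sX_j)+\rk\Gamma_1$. Conditioned on the other inputs, the first row has entropy $h(\pi^sX_j)$. Induction proves \eqref{lower}.

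\emph{Step 4: The trapped vectors.} For each template, write each vector in a basis of $B[Z]$ as a pair of homogeneous polynomials applied to the generator. When $\pi=0$, first clear denominators. Make these pairs the columns of a matrix $\Gamma$. Let $\Pi$ be the diagonal matrix of the corresponding relations $\pi^s$.

A generator can be placed at any vector of $U_j$ annihilated by $\pi^s$. So $\Gamma\ker\Pi\subseteq Z$ on our part of the core, while $\Gamma\ker\Pi\supseteq B[Z]$ on each template. For $\zeta=\Gamma\mathbf X$, the first inclusion makes $\zeta\bmod Z$ a linear function of $\Pi\mathbf X$. By \eqref{lower} and the second inclusion,
\begin{equation}\label{zeta}
h(\zeta\mid\zeta\bmod Z)\ge h(\Gamma\mathbf X\mid\Pi\mathbf X)\ge\rk\begin{bmatrix}\Gamma\\\Pi\end{bmatrix}-\rk\Pi\ge\sum_B\beta_B\dim B[Z].
\end{equation}
If $\pi\ne t$, then $\zeta\prec\xi_k$, and Lemma \ref{cover}(c) gives \eqref{goal}.

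If $\pi=t$, we must choose the columns with more care, since \eqref{poly} excludes constant terms. A column with a nonzero constant term has its generator at some $j\in\{k,k-1\}$, and that term lies in the row labeled $j$. For each of these two values of $j$, keep one such column with the largest possible $s$, scaled so that its constant term is 1. Shorter templates with generator at $j$ are quotients of this template, so the same column is trapped in them as well. Subtracting multiples of it removes the constant terms of the other columns with label $j$, and preserves both inclusions. If no such column exists, add the unit column for row $j$, with entry 1 in $\Pi$.

Let the two distinguished entries of $\mathbf X$ be $X_k$ and $X_{k-1}$ themselves. Then $\zeta-\xi_k$ involves only positive powers of $R$, so it is covered by $\xi_k$. Lemma \ref{cover}(c) and \eqref{zeta} give \eqref{goal}.\qed

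\end{document}
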